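# Achromatic loading of an atomic beam into a magnetic guide

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous atomic beam that crosses a field-free gap before entering a magnetic guide is heated by its transverse expansion and by its fall under gravity. We prove that, for classical paraxial motion, both effects can be undone at all longitudinal velocities at once. The only ingredient is a static modulation of the guide's own quadrupole gradient, which can form a lens whose focal length does not depend on velocity. Three such lenses map the source onto the guide entrance with any magnification and with arbitrarily small error and loss. For a Gaussian source, the transverse temperature becomes independent of the gap and of the velocity spread. It approaches 1.022 times the Liouville bound, up to an explicit gravitational factor. Without gravity, a $z^{-3/2}$ taper of finite strength images the centre of the source exactly at every velocity.

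## 1 Introduction

Magnetic guides carry cold atoms away from the light that cooled them, and they have been proposed as a setting for continuous evaporative cooling [1]. The collision rate in a guide falls rapidly with temperature, so the transfer from the source should heat the beam as little as possible.

Cren *et al.* [2] injected up to $3\times10^8$ rubidium atoms per second into a quadrupole guide, across a gap $D\simeq25$ mm. They identified two mechanical limits of this transfer. An atom with longitudinal velocity $v$ and transverse velocity $u$ gains a magnetic energy of order $\mu b\,uD/v$, where $\mu$ is its magnetic moment and $b$ the field gradient. It also falls by $gD^2/2v^2$. Starting from about $100\ \mu$K, they measured transverse temperatures of 1–2 mK after free flight.

The remedies developed so far avoid the free flight. An auxiliary magneto-optical trap fills most of the gap, but adds recoil heating [2]. A miniature guide shortens the gap to less than 3 mm [3]. A switched pre-guide catches successive packets and has given $7\times10^9$ atoms/s [4,5]. Continuous operation has since been taken to high phase-space density and to condensation with strontium, using narrow-line laser cooling [6]. Alternatively, one could keep the gap and image the source onto the guide. However, the focal length of a hexapole lens scales as $v^2$ [7], and no static system of linear lenses is achromatic [8,9].

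In this paper we show that the gap need not cause any heating, whatever the velocity spread. In § 2 we build an achromatic lens from quadrupole sections and compare it with earlier optics. In § 3 we give two ways of connecting a source to the guide and derive the resulting temperature. The work is entirely theoretical. Its conditions of validity, which the apparatus of [2] does not meet, are discussed in § 4.

## 2 The quadrupole achromat

### 2.1 Principle

The source emits in the plane $z=0$. An atom of mass $m$ has longitudinal velocity $v>0$, transverse position $\mathbf r=(x,y)$ and transverse velocity $\mathbf u$. The distribution of $v$ is arbitrary. For each $v$, we assume that the initial values $(\mathbf r_0,\mathbf u_0)$ have a probability density.

The atoms are classical, do not collide, and remain in a low-field-seeking state with potential energy $\mu|\mathbf B|$. We use the paraxial model, in which $v$ is constant and $\mathbf B=b(z)(-x,y,0)$ with $b\ge0$. The passage to exact fields and three-dimensional motion is treated in § 3.4.

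Let $a(z)=\mu b(z)/m$, and let $\mathbf g$ be the acceleration of gravity, taken to be transverse. Hats denote unit vectors and primes denote $d/dz$. The equation of motion is $v^2\mathbf r''=-a(z)\hat{\mathbf r}+\mathbf g$. In the variables

$$\mathbf X=v^2\mathbf r,\qquad \mathbf P=\mathbf X'=v\,\mathbf u,\tag{1}$$

it becomes

$$\mathbf X''=-a(z)\,\hat{\mathbf X}+\mathbf g.\tag{2}$$

The velocity has disappeared, because neither force changes when $\mathbf r$ is dilated. This is a case of mechanical similarity [10]. Consequently, if a profile $a(z)$ acts on $(\mathbf X,\mathbf P)$ as a *linear* map, it acts on $(\mathbf r,\mathbf r')$ as the same map at every velocity. The problem is to obtain a linear map from the nonlinear equation (2).

We allow short, strong sections, or impulses. A term $K\delta(z-z_0)$ in $a$ changes $\mathbf P$ into $\mathbf P-K\hat{\mathbf X}$.

The force is undefined on the axis, but almost no atom reaches it. To see this, take a bounded set of initial data and a finite length $Z$, so that $|\mathbf P|$ has a bound $P_*$. Place planes at intervals $d/P_*$. An atom that reaches the axis is within $d$ of it at the last plane before its first arrival. Up to that plane the motion preserves $d^2X\,d^2P$. The initial data of such atoms therefore have volume at most $(1+ZP_*/d)\,\pi^2d^2P_*^2$, which vanishes as $d\to0$.

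### 2.2 Construction of the lens

Choose a focal length $f>0$, a scaled radius $R$ and a small length $\ell$. Set $K=R/\ell$ and $\kappa=R/4f$. The lens consists of three impulses and a plateau:

$$a(z)=K\delta(z)+2(K-\kappa)\,\delta(z-\ell)+K\delta(z-2\ell)+\frac{\kappa}{\ell}\,\mathbf 1_{0<z<2\ell}.\tag{3}$$

The first impulse sends each atom across the axis, the second sends it back, and the third removes the large transverse velocity. The plateau force has a fixed magnitude, but it reverses at each crossing. An atom that starts farther out spends longer on its initial side. The net effect of the plateau is therefore linear in the initial radius.

### 2.3 Characterization of the lens

**Proposition 1.** *Fix $f$, $R$, $d>0$ and $P_*$. Uniformly for $d\le|\mathbf X|\le R-d$ and $|\mathbf P|\le P_*$, the profile (3) acts as*

$$(\mathbf X,\mathbf P)\mapsto\left(\mathbf X,\ \mathbf P-\mathbf X/f\right)+O(\omega),\qquad \omega=\frac{\ell}{f}\ln\frac f\ell,\tag{4}$$

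*as $\ell\to0$. This holds with gravity and includes skew rays.*

*Proof.* Consider a half-lens made of an impulse $K+\alpha$, a plateau of length $\ell$ and an impulse $K+\beta$. The constants $\alpha$ and $\beta$ do not depend on $\ell$. Write the incoming data as $\mathbf X=\rho\,\mathbf e$ and $\mathbf P=p\,\mathbf e+\mathbf P_\perp$, where $\mathbf e$ is a unit vector and $\mathbf P_\perp\cdot\mathbf e=0$.

On the plateau, $\mathbf P$ changes by at most $\kappa+g\ell$. With $\tau=z/\ell$, it follows that

$$\mathbf X=(\rho-R\tau)\,\mathbf e+O(\ell).$$

Any two nonzero vectors satisfy $|\hat{\mathbf A}-\hat{\mathbf B}|\le2|\mathbf A-\mathbf B|/|\mathbf B|$. Hence

$$\left|\hat{\mathbf X}-\operatorname{sgn}(\rho-R\tau)\,\mathbf e\right|\le\min\left(2,\ \frac{O(\ell)}{|\rho-R\tau|}\right).$$

The integral of the right side over $0<\tau<1$ is $O(\omega)$. The plateau thus changes the component of $\mathbf P$ along $\mathbf e$ by $\kappa(1-2\rho/R)+O(\omega)$. The perpendicular component stays equal to $\mathbf P_\perp+O(\omega)$ throughout.

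At $z=\ell$, the position along $\mathbf e$ is $\rho-R+O(\ell)$, and the perpendicular position is $\ell\mathbf P_\perp+O(\ell\omega)$. Therefore

$$\hat{\mathbf X}(\ell)=-\mathbf e+\frac{\ell\,\mathbf P_\perp}{R-\rho}+O(\ell\omega).$$

The last impulse adds $(K+\beta)\mathbf e-R\mathbf P_\perp/(R-\rho)+O(\omega)$ to $\mathbf P$. Up to $O(\omega)$, the output of the half-lens is

$$\mathbf X=(\rho-R)\,\mathbf e,\qquad 
\mathbf P=\left(p-\alpha+\beta+\kappa-\frac{2\kappa\rho}{R}\right)\mathbf e-\frac{\rho}{R-\rho}\,\mathbf P_\perp.\tag{5}$$

The first half of (3) has $(\alpha,\beta)=(0,-\kappa)$. Its output has direction $-\mathbf e$, radius $R-\rho$ and radial component $-p+2\kappa\rho/R$. These data again lie in a compact set on which (5) holds and is Lipschitz.

The second half has $(\alpha,\beta)=(-\kappa,0)$, and we apply (5) again. The position returns to $\rho\,\mathbf e$. The two factors multiplying $\mathbf P_\perp$ have product one. The component of $\mathbf P$ along $\mathbf e$ becomes $p-4\kappa\rho/R=p-\rho/f$. ∎

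### 2.4 Comparison with previous works

The classical argument against linear achromats [8,9] gives a quantitative benchmark. Take any uncoupled linear system $\phi''+\nu k(z)\phi=0$, where $\nu=v^{-2}$. The strength $k$ may have either sign and vanishes for $z<D$.

For the ray with $\phi(0)=0$ and $\phi'(0)=1$, let $\Delta=\phi(Z)/\phi'(Z)$ be the defocus at the exit plane $Z$. Differentiating the ray equation with respect to $\nu$ and integrating by parts gives

$$\left[\phi'\partial_\nu\phi-\phi\,\partial_\nu\phi'\right]_Z=\int_0^Zk\phi^2dz=\frac1\nu\left(\int_0^Z\phi'^2dz-\phi(Z)\phi'(Z)\right).$$

Thus $\partial_\nu(\nu\Delta)\ge D/\phi'(Z)^2$. If $0<|\phi'(Z)|\le1/M$ for $v_1\le v\le v_2$, integration yields

$$\max_{v_1\le v\le v_2}|\Delta|\ \ge\ M^2D\,\frac{v_2^2-v_1^2}{v_2^2+v_1^2}.\tag{6}$$

At unit magnification and over a factor of two in velocity, a defocus of at least $0.6D$ remains, however many linear lenses are used. The lens (3) escapes this bound because its potential is conical on the axis.

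The closest earlier ideas are the following.

(i) Kaenders *et al.* [7] showed that a quadrupole acts on atoms as an axicon. Pulsed quadrupole kicks have also been used for cooling [11]. Our impulses are such elements, and what we add is their combination into a linear lens.

(ii) Similarity of orbits at different energies underlies scaling fixed-field accelerators [12] and Enge's achromatic magnetic mirror [13]. We apply the same idea to a straight, round channel for neutral particles.

(iii) Chromatic errors can be corrected by dispersing a beam and passing it through nonlinear lenses. A recent design of this kind preserves the emittance of electron beams with energy spreads of several percent [14]. In atom optics, they have been reduced or avoided with pulsed fields [15], tailored light fields [16] and reflection [17].

To our knowledge, a static, coaxial magnetic atom lens that is achromatic over an arbitrarily wide velocity range has not been described before.

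## 3 Loading of the magnetic guide

### 3.1 Characteristics of the guide

The uniform part of the guide has gradient $b_\infty$. Let $F=\mu b_\infty$, and assume $\chi=mg/F<1$. The transverse energy is

$$E=\tfrac12mu^2+F|\mathbf r|-m\,\mathbf g\cdot\mathbf r.$$

Its partition function, with measure $d^2r\,d^2u$, is

$$\mathcal Z(T)=\frac{4\pi^2(k_BT)^3}{mF^2(1-\chi^2)^{3/2}}.$$

The thermal mean energy is $3k_BT$. We therefore define the transverse temperature of any guided beam by $3k_BT=\langle E\rangle$.

Whenever we quote a temperature, we take the source density $W_0$ to be a centred Gaussian. It has widths $\sigma_r$ and $\sigma_u$ per axis, independent of $v$. Its entropy is $S_0=2+\ln(4\pi^2\sigma_r^2\sigma_u^2)$.

Any conservative paraxial transfer preserves this entropy in each velocity class. Each class also obeys the Gibbs inequality $S\le\langle E\rangle/k_BT+\ln\mathcal Z(T)$, for every $T$. Averaging over the classes and taking $T$ to be the beam temperature gives $S_0\le3+\ln\mathcal Z(T)$. This is the Liouville bound

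$$T\ge T_L,\qquad k_BT_L=\left(\frac{m\sigma_u^2F^2\sigma_r^2}{\mathrm e}\right)^{1/3}\sqrt{1-\chi^2}.\tag{7}$$

The bound is stable under small losses. Suppose that a set $\mathcal A$ of atoms is kept, comprising a fraction $t(v)$ of each class. In the argument above, $S_0$ is replaced by

$$\frac{\langle t\ln t\rangle-\langle\mathbf 1_{\mathcal A}\ln W_0\rangle}{\langle t\rangle}.$$

This tends to $S_0$ as $\langle t\rangle\to1$, since $|t\ln t|\le1-t$ and $\ln W_0$ has finite mean modulus.

### 3.2 Connection of the source to the guide with three lenses

**Theorem 1.** *Take any source as in § 2.1, any gap $D>0$, any magnification $M>0$ and any $\varepsilon>0$. There is a static profile $b(z)\ge0$, equal to zero for $z<D$ and to $b_\infty$ beyond a plane $Z$, such that all but a fraction $\varepsilon$ of the atoms satisfy*

$$|\mathbf r(Z)-M\mathbf r_0|\le\varepsilon,\qquad|\mathbf u(Z)-\mathbf u_0/M|\le\varepsilon\tag{8}$$

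*in any fixed units. Gravity is included. The profile consists of three lenses (3), and $Z$ stays bounded as $\varepsilon\to0$. For $M=1$, the focal lengths are all $D/3$ and $Z\to3D$.*

*Proof.* We first design a system of ideal thin lenses for the variable $\mathbf X$, using $D$ as the unit of length. Choose $c,h>0$ such that

$$cM(M-h)=h^2-1,\qquad1+h(1-c)-c^2M=0.\tag{9}$$

For $M=1$, take $c=h=1$. Otherwise, let $h$ move from $1$ towards $M$. The first equation defines a positive $c(h)$, which goes from $0$ to $+\infty$. The left side of the second equation then goes from $2$ to $-\infty$, so it has a zero.

Place the lenses at $z=1$, $1+h$ and $Z=1+h+cM$, with the positive powers

$$\frac1{f_1}=\frac{1+c+h}{h},\qquad\frac1{f_2}=\frac1{cM}+\frac{1+c}{ch},\qquad\frac1{f_3}=\frac{M+c+h}{cM^2}.\tag{10}$$

Without gravity, the two fundamental rays are piecewise linear, with the following values.

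| | source | slope at source | lens 1 | lens 2 | lens 3 | final slope |
|---|---|---|---|---|---|---|
| $\phi_1$ | $1$ | $0$ | $1$ | $-(c+h)$ | $M$ | $0$ |
| $\phi_2$ | $0$ | $1$ | $1$ | $-c$ | $0$ | $1/M$ |

The trapezoidal rule gives

$$2\int_0^Z\phi_2\,dz=1+h(1-c)-c^2M,\qquad2\int_0^Z(\phi_1-\phi_2)\,dz=1-h^2+cM(M-h).$$

Both expressions vanish by (9). With gravity, every ray obeys $(\phi_i\mathbf X'-\phi_i'\mathbf X)'=\phi_i\,\mathbf g$. Integrating this identity for $i=1,2$ gives

$$\mathbf X(Z)=M\mathbf X_0,\qquad\mathbf P(Z)=\mathbf P_0/M.\tag{11}$$

The ideal system therefore cancels both the expansion and the fall. For $M=1$, this is the familiar cancellation in a sequence of identical cells [18].

We now replace the ideal lenses by (3), lengthening the system by $6\ell$. At each ideal lens the position is $\phi_1\mathbf X_0+\phi_2\mathbf P_0$ plus a constant, so it vanishes with probability zero. We can thus choose a compact set of initial data, containing a fraction at least $1-\varepsilon$ of the atoms, and constants $d$ and $R$ with two properties. On this set $v$ is bounded away from zero, and $2d\le|\mathbf X|\le R-2d$ at all three ideal lenses.

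For small $\ell$, Proposition 1 applies to each lens in turn, because the intervening free flights are Lipschitz maps. Hence (11) holds with an error $O(\omega)$, uniformly on this set. Returning to $\mathbf r$ and $\mathbf u$ through (1) and taking $\ell$ small enough proves (8). ∎

### 3.3 Connection with a taper of finite strength

In Theorem 1, the impulses grow as the tolerated error decreases. Without gravity, there is a second solution whose impulses stay fixed.

Choose $n>1$, $M>0$ and a constant $C>0$ with the dimension of a squared velocity. Define

$$A(\zeta)=\frac12\,\delta(\zeta-1)+\frac{\mathbf 1_{1<\zeta<n^2}}{4\zeta^{3/2}}+\frac1{2n}\,\delta(\zeta-n^2).$$

The transfer section consists of this profile followed by its mirror image, stretched by $M$:

$$a(z)=\frac CD\left[A(\zeta)+\frac{A(\tilde\zeta)}{M^2}\right],\qquad\zeta=\frac zD,\qquad\tilde\zeta=\frac{(1+M)n^2-\zeta}{M}.\tag{12}$$

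The uniform guide starts at $Z=(1+M)n^2D$.

**Theorem 2.** *Let $\mathbf g=0$, and consider any atom with $0<v|\mathbf u_0|<C(1-1/n)$.*

*(a) If $\mathbf r_0=0$, then $\mathbf r(Z)=0$ and $\mathbf u(Z)=-\mathbf u_0/M$ exactly, for every $D$.*

*(b) For any $\mathbf r_0$, we have $\mathbf r(Z)\to-M\mathbf r_0$ and $\mathbf u(Z)\to-\mathbf u_0/M$ as $D\to\infty$ at fixed $C$, $n$ and $M$.*

In this geometry a longer gap thus leads to a faithful transfer, whereas the free-flight heating of [2] grows in proportion to $D$.

*Proof of (a).* Put $\boldsymbol\xi=\mathbf X/CD$, and let dots denote $d/d\zeta$. In the first half, $\ddot{\boldsymbol\xi}=-A\hat{\boldsymbol\xi}$. The initial slope has magnitude $s=v|\mathbf u_0|/C$. The ray stays in a plane containing the axis, and we continue it straight through the axis at each crossing.

Along the initial direction, its coordinate for $1\le\zeta\le n^2$ is

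$$\xi=\begin{cases}\sqrt\zeta-(1-s)\zeta,&\zeta\le\zeta_c,\\[2pt] \sqrt{\zeta_c}-\sqrt\zeta,&\zeta\ge\zeta_c,\end{cases}\qquad\sqrt{\zeta_c}=\frac1{1-s}<n.\tag{13}$$

Indeed, the first expression has value $s$ and slope $s-\frac12$ at $\zeta=1$. The two expressions have the required accelerations $\mp\frac14\zeta^{-3/2}$. At $\zeta_c$, both vanish and have slope $-(1-s)/2$.

At $\zeta=n^2$ the ray has $\xi<0$ and slope $-1/2n$, *independently of $s$*. The impulse $1/2n$ makes it exactly parallel to the axis. As a function of $\tilde\zeta$, the ray in the second half obeys the same equation as in the first. It therefore retraces the first half. Since $d\tilde\zeta/d\zeta=-1/M$, this proves (a).

*Proof of (b).* The initial position $\boldsymbol\xi_0=v^2\mathbf r_0/CD$ is $O(1/D)$, and the initial slope is fixed. The angular momentum $\Lambda=\boldsymbol\xi\times\dot{\boldsymbol\xi}$ is conserved and is also $O(1/D)$.

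We first show that the ray converges to the reference ray of (a). Velocities are bounded, and so are accelerations between impulses. Every sequence of rays thus has a subsequence that converges piecewise uniformly, together with its derivative. The limit solves the equation of motion off the axis, so it agrees with the reference ray up to the first crossing.

There its velocity is continuous and nonzero, so it leaves the axis at once. Having zero angular momentum, it remains on the same line and continues to agree with the reference ray. The second crossing is treated in the same way, and all impulses act off the axis. This proves convergence, including the statement about $\mathbf u(Z)$.

The statement about $\mathbf r(Z)$ requires the position to accuracy $o(1/D)$. On $1<\zeta<n^2$, direct differentiation shows that

$$I=\zeta|\dot{\boldsymbol\xi}|^2-\boldsymbol\xi\cdot\dot{\boldsymbol\xi}+\frac{|\boldsymbol\xi|}{2\sqrt\zeta}\tag{14}$$

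is constant. This invariant belongs to the family found by Lewis and Leach [19].

Let $\rho_1$ and $p$ be the radius and radial slope just before the first impulse. Let $\rho_2$ and $q$ be their values just after the impulse $1/2n$. Put $x_0=\boldsymbol\xi_0\cdot\hat{\boldsymbol\xi}(1)$, which equals $\rho_1-p$. Equating the values of $I-\frac14$ at the two ends of the taper gives the exact relation

$$x_0(1-p)+\frac{\Lambda^2}{\rho_1^2}=q\,(n-\rho_2+n^2q)+\frac{n^2\Lambda^2}{\rho_2^2}.\tag{15}$$

By the convergence just proved, $p$ and $\rho_1$ tend to $s$, $q$ tends to zero, and $\rho_2$ tends to $n-1/(1-s)>0$. Hence

$$q=(1-s)^2x_0+o(1/D).\tag{16}$$

Now read the second half backwards, as a function of $\tilde\zeta$. It satisfies (15) with $q$ and $\Lambda$ replaced by $-Mq$ and $-M\Lambda$. Its starting point is the final position $\boldsymbol\xi_f$, and it converges to the same reference ray. By (16), the component of $\boldsymbol\xi_f$ along the radial direction at $\tilde\zeta=1$ is $-Mx_0+o(1/D)$.

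For the perpendicular component, we have $\boldsymbol\xi_0\times\hat{\boldsymbol\xi}(1)=\Lambda/\rho_1$. The corresponding quantity for $\boldsymbol\xi_f$ is $-M\Lambda/\tilde\rho_1$, where $\tilde\rho_1$ is the radius at $\tilde\zeta=1$ and tends to $s$. The radial directions at $\zeta=1$ and $\tilde\zeta=1$ have the same limit. Thus $\boldsymbol\xi_f=-M\boldsymbol\xi_0+o(1/D)$, and multiplying by $CD/v^2$ proves (b). ∎

For $n=2$ and $M=1$, the system has length $8D$ and three equal impulses $C/2$. Each impulse changes the transverse velocity by $u_{\max}=C/2v$, which is just the largest accepted value. By (13), rays from the centre of the source stay within $2u_{\max}D/v$ of the axis.

### 3.4 Smooth fields and three-dimensional motion

Neither the impulses nor the paraxial form of the field is essential. Fix one of the profiles above and an observation plane inside the uniform guide. By § 2.1, almost every trajectory stays a positive distance from the axis up to that plane.

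First convolve $a$ with a Gaussian of small width. Trajectories satisfy

$$\mathbf X(z)=\mathbf X_0+\mathbf P_0z+\tfrac12\mathbf gz^2-\int_0^z(z-z_1)\,\hat{\mathbf X}(z_1)\,a(z_1)\,dz_1.$$

The smoothed profiles converge weakly to $a$ and have uniformly bounded integrals, so their trajectories are equicontinuous. Any limit satisfies the original equation while it is off the axis, where the solution is unique. Positions and velocities at the observation plane therefore converge for almost every atom. The smoothing leaves a Gaussian tail in the gap, which is arbitrarily small at any fixed $z<D$.

The smoothed gradient $b(z)$ is positive and extends to an entire function. By Cauchy's estimates, the series

$$\Psi=(y^2-x^2)\sum_{j\ge0}\frac{(-1)^j\,r^{2j}\,b^{(2j)}(z)}{4^j\,j!\,(j+2)!}\tag{17}$$

converges everywhere. Termwise differentiation shows that it is harmonic. Thus $\mathbf B=\nabla\Psi+B_0\hat{\mathbf z}$ is an exact vacuum field, in which we have included a bias $B_0$.

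Now replace $b(z)$ by $b(z/\lambda)$ and every initial longitudinal velocity $v$ by $\lambda v$. This leaves the flight time across the gap unchanged, and with it the free-flight heating. With $w=z/\lambda$, Newton's equations read

$$m\frac{d^2\mathbf r}{dt^2}=-\mu\nabla_\perp|\mathbf B|+m\mathbf g,\qquad m\frac{d^2w}{dt^2}=-\frac{\mu}{\lambda^2}\,\partial_w|\mathbf B|.$$

The $j$th term of (17) acquires a factor $\lambda^{-2j}$, and $B_z-B_0=O(1/\lambda)$. As $\lambda\to\infty$ and $B_0\to0$, $|\mathbf B|$ and its first derivatives converge to those of $b(w)r$, uniformly on compact sets off the axis. Continuous dependence of solutions then gives convergence to the paraxial trajectories.

The transfer can therefore be reproduced by the full classical motion in a smooth Maxwell field, with arbitrarily small additional error and loss, provided that the beam is sufficiently paraxial.

### 3.5 Temperature and flux of the guided atoms

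For the Gaussian source, the ideal map (11) gives

$$\langle E\rangle=\frac{m\sigma_u^2}{M^2}+\sqrt{\frac\pi2}\,FM\sigma_r.$$

This is smallest for $M^3=\sqrt{8/\pi}\;m\sigma_u^2/F\sigma_r$. The source has finite mean energy, so the mean over the atoms retained in Theorem 1 tends to this value as $\varepsilon\to0$. Their temperature tends to

$$k_BT_*=\left(\frac\pi8\,m\sigma_u^2F^2\sigma_r^2\right)^{1/3},\qquad
\frac{T_*}{T_L}=\frac{(\pi\mathrm e/8)^{1/3}}{\sqrt{1-\chi^2}}\simeq\frac{1.022}{\sqrt{1-\chi^2}}.\tag{18}$$

Neither the gap nor the velocity distribution appears in (18). Theorem 2 gives the same limit with $\chi=0$, on taking first $C$ and then $D$ large.

For comparison, direct free flight into the same guide gives

$$3k_BT\ge m\sigma_u^2+\sqrt{\frac\pi2}\,F\sqrt{\sigma_r^2+\sigma_u^2D^2/v^2}.\tag{19}$$

Equality holds without gravity. The fall conserves the sum of kinetic and gravitational energies, and it can only increase the mean radius of a centred Gaussian.

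As an illustration, take $^{87}$Rb with $\mu=\mu_B/2$, $b_\infty=1.5$ T/m and a source at $100\ \mu$K, as in [2]. Assume $\sigma_r=0.25$ mm. Then $\chi\simeq0.20$, and the formulas give the following model values.

| Flight time $D/v$ | Free flight (19) | Achromatic limit (18) | Liouville bound (7) |
|---|---|---|---|
| 12.5 ms | $\ge290\ \mu$K | $85\ \mu$K | $82\ \mu$K |
| 25 ms | $\ge550\ \mu$K | $85\ \mu$K | $82\ \mu$K |
| 50 ms | $\ge1060\ \mu$K | $85\ \mu$K | $82\ \mu$K |

The transfer retains a fraction at least $1-\varepsilon$ of the atoms in the guided Zeeman state. The others may be strongly deflected and are counted as lost. No photon is scattered, and the longitudinal distribution is unchanged in the paraxial limit.

## 4 Conclusion and perspectives

We have shown that the heating and the gravitational mismatch found in [2] are not inevitable consequences of a field-free gap. A static quadrupole profile can remove both for an arbitrary velocity distribution and bring the beam close to the Liouville bound. Linear static optics cannot achieve the same imaging, by (6).

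These results do not improve on any measured flux, and they do not describe a ready modification of the apparatus of [2]. The lens (3) deflects atoms through an angle $R/v^2\ell$, with $\ell\ll f$. For a 25 mm gap and a beam a few millimetres wide, this angle is not small. A wide velocity range also requires a large bore, since the slowest atoms travel out to a radius of order $R/v^2$.

The taper (12) is much less demanding. With $n=2$, $M=1$, $v=2$ m/s, $u_{\max}=0.3$ m/s and $D=25$ mm, each impulse has $\int b\,dz\simeq0.019$ T, and the taper starts at 0.37 T/m. However, gravity is equivalent to 0.31 T/m for these atoms. The taper is therefore suited to microgravity or to fast beams.

Spin flips lie outside our classical treatment, and they matter because the atoms pass close to the axis. A small bias is allowed by § 3.4. It should keep the Landau–Zener exponent used in [2] above $\pi\mu_BB_0^2/4\hbar bu$. For $b=5$ T/m, $u=3$ m/s and $B_0=50\ \mu$T, this is about 11, and the potential is rounded only within about $10\ \mu$m of the axis. This is an estimate and is not part of the theorems.

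The main open question is whether gravity can be cancelled with impulses as weak as those of the taper. That would bring achromatic loading closer to slow, horizontal beams. The similarity (1) also holds for neutrons and for molecules with a linear Zeeman or Stark shift, whose beams are often fast, paraxial and broad in velocity.
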